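\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{ques*}{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\house}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Cyclotomic integers of house at most $5/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The castle of an algebraic integer is the square of the largest absolute
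value of its conjugates. We show that the limit points in $[0,25/4]$ of the
castles of cyclotomic integers are
\[ 4,\quad 5,\quad 3+2\sqrt2,\quad 6,\quad 25/4. \]
Hence $25/4$ is the smallest limit point which is not itself a castle.
This answers a question of Calegari.
We also list the cyclotomic integers of castle at most $25/4$, up to roots
of unity and finitely many exceptions, extending a theorem of Cassels for
castle below $5.01$. We prove an analogue for real cyclotomic integers, and
show that the smallest limit of limit points of castles is $8$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Houses and castles}
Let $\mu\subseteq\CC$ be the group of roots of unity, let $\OO=\ZZ[\mu]$ be
the ring of cyclotomic integers, and put $G=\Gal(\QQ(\mu)/\QQ)$.

\begin{definition}
	Let $\alpha\in\OO$.
	\begin{itemize}
		\item The \emph{house} of $\alpha$ is
		$\house{\alpha}=\max_{\sigma\in G}|\sigma\alpha|$,
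		and its \emph{castle} is $\house{\alpha}^2$.
		\item We write $\mathcal C$ for the set of castles of elements of $\OO$.
		A limit point of $\mathcal C$ is \emph{external}
		if it does not belong to $\mathcal C$.
	\end{itemize}
\end{definition}

Throughout, $\varphi=(1+\sqrt5)/2$.
The classification of cyclotomic integers of small house was proposed by
Robinson \cite{robinson}. Its main result is due to Cassels.

\begin{theorem*}[{\cite[Theorem I]{cassels}}]
	There is a finite set $E\subseteq\OO$ such that every $\alpha\in\OO$ of
	castle less than $5.01$ is a root of unity times an element of $E$ or
	one of
	\[ 1+\zeta,\qquad 1+\zeta-\zeta^2,\qquad \varphi+\varphi\inv\zeta
	\qquad(\zeta\in\mu). \]
\end{theorem*}

In particular the first two limit points of $\mathcal C$ are $4$ and $5$.
Robinson and Wurtz \cite{rw} found all castles up to $5.04$, and Cassels's
exceptional set was determined in \cite{exceptional}.
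For larger bounds, Bajpai, Das, Kedlaya and Mello proved the following
qualitative statement.

\begin{theorem*}[{\cite[Theorems 1.2 and 1.3]{bdkm}}]
	For each $C>0$, the cyclotomic integers of castle at most $C$ are the
	values at roots of unity of finitely many polynomials, in several
	variables, over $\OO$. The set $\mathcal C$ is well-ordered.
\end{theorem*}

The set $\mathcal C$ is not closed: Calegari observed that
$(97+26\sqrt{13})/27\approx7.0646$ is an external limit point.
He asked the following (see \cite[\S1]{exceptional}).

\begin{ques*}
	What is the smallest external limit point of $\mathcal C$?
\end{ques*}

The authors of \cite{exceptional} used the numbers
$1+\zeta+\zeta^3-\zeta^4$ to show that the answer is at most $25/4$, and
they suggested classifying the cyclotomic integers up to that bound.
The question is left open in \cite{bdkm}.

\subsection{Summary of results}
We show that the upper bound is the answer.

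\begin{theorem}
	\label{thm:limits}
	The limit points of $\mathcal C$ in $[0,25/4]$ are exactly
	$4$, $5$, $3+2\sqrt2$, $6$ and $25/4$.
	The smallest external limit point of $\mathcal C$ is $25/4$.
\end{theorem}

Behind this is an extension of Cassels's theorem to castle $25/4$, stated
below as Theorem~\ref{thm:list}. We can also say how far the limit points
remain isolated.

\begin{theorem}
	\label{thm:eight}
	For every $C<8$, the set $\mathcal C$ has only finitely many limit
	points in $[0,C]$. The number $8$ is a limit of smaller limit points
	of $\mathcal C$.
\end{theorem}

For real cyclotomic integers, Calegari, Morrison and Snyder \cite{cms}
showed that exactly five houses lie in the interval $(2,76/33)$.
We locate the first limit points beyond that interval.

\begin{theorem}
	\label{thm:real}
	All but finitely many real $\alpha\in\OO$ with $\house{\alpha}\le25/8$
	are of one of the forms
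	\[ \zeta+\zeta\inv,\qquad \rho\zeta+\bar\rho\zeta\inv,\qquad
	\pm1+\zeta+\zeta\inv,\qquad \zeta^3-\zeta-\zeta\inv+\zeta^{-3}, \]
	where $\zeta\in\mu$, and $\rho\in\OO$ satisfies $|\rho|^2=2$.
	The limit points in $[0,25/8]$ of the houses of real cyclotomic integers
	are exactly $2$, $2\sqrt2$, $3$ and $16\sqrt3/9$.
\end{theorem}

\begin{corollary}
	\label{cor:fusion}
	The Frobenius--Perron dimensions of objects in fusion categories over
	$\CC$ have exactly two limit points below $3$, namely $2$ and $2\sqrt2$.
\end{corollary}

\subsection{Outline}
Loxton's theorem turns a bounded sequence of cyclotomic integers into the
values of one Laurent polynomial $P$ at torsion points. This reduction is
known; see \cite{dz,bdkm}. The new step is to determine $P$.
We do so by classifying the real trigonometric polynomials over $\OO$ of
small oscillation, and applying the result to $|P|^2$.

Section~\ref{sec:full} states these classifications, and
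Section~\ref{sec:background} collects the tools.
Section~\ref{sec:poly} proves the results on Laurent polynomials, and
Section~\ref{sec:integers} deduces the results on cyclotomic integers.

\section{Full statement of results}
\label{sec:full}
Put $\eps=(\sqrt6+\sqrt2)/2=2\cos(\pi/12)$.
Both $\varphi$ and $\eps$ are units of $\OO$, and
\[ \varphi-\varphi\inv=1,\qquad \eps-\eps\inv=\sqrt2,\qquad \eps^2=2+\sqrt3. \]
The letter $\rho$ always denotes an element of $\OO$ with $|\rho|^2=2$,
such as $\sqrt2$ or $(1+\sqrt{-7})/2$.

Let $\TT$ be the unit circle. For $z=(z_1,\dots,z_d)$ and $v\in\ZZ^d$ we
write $z^v=z_1^{v_1}\cdots z_d^{v_d}$.
The group $G$ acts on Laurent polynomials over $\OO$ through their
coefficients.

\begin{definition}
	For a Laurent polynomial $P=\sum a_vz^v$ over $\OO$, put
	\[ P^*=\sum\bar a_vz^{-v},\qquad
	\house{P}=\max_{\sigma\in G}\,\max_{\TT^d}|\sigma P|. \]
	We call $f$ \emph{real} if $f=f^*$. Its \emph{oscillation} is then
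	\[ \osc f=\max_{\sigma\in G}
	\Bigl(\max_{\TT^d}\sigma f-\min_{\TT^d}\sigma f\Bigr). \]
\end{definition}

Since $G$ is abelian, it commutes with complex conjugation.
So the conjugates of a real $f$ are real, and
$\sigma(PP^*)=|\sigma P|^2$ on $\TT^d$.
Also $\house{P(\xi)}\le\house{P}$ for $\xi\in\mu^d$.
Multiplying the variables by roots of unity changes neither
$\house{P}$ nor $\osc f$.

\begin{theorem}
	\label{thm:list}
	There is a finite set $E\subseteq\OO$ with the following property.
	A cyclotomic integer has castle at most $25/4$ if and only if it is a
	root of unity times either an element of $E$ or a number $P_0(\zeta)$,
	where $\zeta\in\mu$ and $P_0$ appears in the table
	\begin{equation}
	\label{eq:table}
	\renewcommand{\arraystretch}{1.25}
	\begin{array}{l|c}
		P_0(w) & \house{P_0}^2\\ \hline
		1+w & 4\\
		\varphi+\varphi\inv w,\quad 1+w-w^2 & 5\\
		1+\rho w & 3+2\sqrt2\\
		\eps+\eps\inv w,\quad 1+\sqrt2\,w-w^2 & 6\\
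		\varphi+w-\varphi\inv w^2,\quad 1+w+w^3-w^4 & 25/4
	\end{array}
	\end{equation}
\end{theorem}

\begin{remark}
	By Cassels's theorem there are only finitely many $\rho$ up to roots of
	unity, so the table describes finitely many families.
	We do not determine $E$, nor the finite exceptional set in
	Theorem~\ref{thm:real}.
\end{remark}

All the results above come from the next two theorems.

\begin{theorem}
	\label{thm:osc}
	Let $f$ be a nonconstant real Laurent polynomial over $\OO$ in $d$
	variables, with constant term $r_0$.
	\begin{enumerate}
		\item[(a)] If $f$ has two linearly independent exponents,
		then $\osc f\ge8$.
		\item[(b)] If $\osc f\le25/4$, then $f=r_0+f_0(\omega z^v)$ for some
		$\omega\in\mu$ and $0\ne v\in\ZZ^d$, where $f_0$ is one of
		\[
		\renewcommand{\arraystretch}{1.25}
		\begin{array}{ll|c}
			& f_0(w) & f_0(\TT)\\ \hline
			\textup{(i)} & w+w\inv & [-2,2]\\
			\textup{(ii)} & \rho w+\bar\rho w\inv & [-2\sqrt2,2\sqrt2]\\
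			\textup{(iii)} & \pm(w^2+w+w\inv+w^{-2}) & \pm[-9/4,4]\\
			\textup{(iv)} & w^3-w-w\inv+w^{-3} & [-16\sqrt3/9,16\sqrt3/9]
		\end{array}
		\]
	\end{enumerate}
\end{theorem}

In each row, every conjugate of $f_0$ has the same range as $f_0$.
The last two ranges are those of $\pm(4c^2+2c-2)$ and $8c^3-8c$ for
$-1\le c\le1$.

\begin{theorem}
	\label{thm:poly}
	Let $P$ be a Laurent polynomial over $\OO$ in $d$ variables, with at
	least two terms.
	\begin{enumerate}
		\item[(a)] If $\house{P}^2<8$, then $P=z^uP_1(z^v)$ for a polynomial
		$P_1\in\OO[w]$ and some $u,v\in\ZZ^d$ with $v\ne0$.
		\item[(b)] If $\house{P}^2\le25/4$, then
		$P=\omega'z^uP_0(\omega z^v)$ for some $P_0$ in \eqref{eq:table},
		some $\omega,\omega'\in\mu$, and some $u,v\in\ZZ^d$ with $v\ne0$.
	\end{enumerate}
\end{theorem}

\section{Background}
\label{sec:background}

\subsection{Consequences of Kronecker's theorem}
\begin{lemma}
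	\label{lem:small}
	Let $a\in\OO$ and $\eta\in\mu$.
	\begin{enumerate}
		\item[(a)] If $a\neq0$ then $\house{a}\ge1$.
		If $|a|^2=1$ then $a\in\mu$.
		\item[(b)] If $\house{a}<\varphi$, then $|a|^2\in\{0,1,2\}$.
		In particular, if $\house{a}<\sqrt2$ then $a\in\mu\cup\{0\}$.
		\item[(c)] If $|\im\sigma\eta|\le17/64$ for all $\sigma\in G$,
		then $\eta=\pm1$.
		\item[(d)] If each conjugate $e^{i\gamma}$ of $\eta$, with
		$|\gamma|\le\pi$, satisfies $2\cos(\gamma/3)\le9/8$, then $\eta=-1$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	The first claim of (a) follows by taking the norm. If $a\bar a=1$, then
	all conjugates of $a$ lie on $\TT$, and Kronecker's theorem applies.

	In (b), the conjugates of $a\bar a-2$ lie in $[-2,2\cos(2\pi/5))$.
	By Kronecker's theorem the largest is $2\cos(2\pi/m)$ for some $m$.
	Then $m\in\{2,3,4\}$, which gives the three values.

	Applying (a) to $1-\eta'$ shows that a root of unity $\eta'\ne1$ has a
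	conjugate with real part at most $1/2$.
	In (c), all conjugates of $\eta^2$ have real part at least
	$1-2(17/64)^2>1/2$, so $\eta^2=1$.
	In (d), we have $|\gamma|>3\pi/4$ because $9/8<\sqrt2$.
	So all conjugates of $-\eta$ have real part greater than $1/2$,
	and $-\eta=1$.
\end{proof}

\subsection{Tools on torsion points}
\begin{theorem}[Loxton, {\cite[Theorem 1]{loxton}}]
	\label{thm:loxton}
	For every $C$ there is an integer $b$ such that each $\alpha\in\OO$ with
	$\house{\alpha}\le C$ is a sum of at most $b$ roots of unity.
\end{theorem}

The rest of this subsection is essentially contained in
\cite[\S\S3--4]{bdkm}. We include proofs, since they are short.
Call a sequence $(\xi_j)$ in $\mu^d$ \emph{strict} if the order of
$\xi_j^v$ tends to infinity for every nonzero $v\in\ZZ^d$.

\begin{lemma}
	\label{lem:equi}
	If $(\xi_j)$ is strict, then $\house{Q(\xi_j)}\to\house{Q}$ for every
	Laurent polynomial $Q$ over $\OO$ in $d$ variables.
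\end{lemma}
\begin{proof}
	Choose $m$ such that $Q$ has coefficients in $\QQ(e^{2\pi i/m})$, and let
	$H\subseteq G$ be the subgroup fixing this field. Fix $\sigma\in G$.

	Let $v\ne0$, and let $N$ be the order of $\xi_j^v$. The group $H$ acts on
	the $N$th roots of unity through a subgroup of $(\ZZ/N\ZZ)^\times$ of
	index at most $m$. Expand the indicator function of this subgroup in
	Dirichlet characters. Since Gauss sums modulo $N$ have absolute value at
	most $\sqrt N$, the mean of $z^v$ over the orbit $H\sigma\xi_j$ is at
	most $m\sqrt N/\#(\ZZ/N\ZZ)^\times$ in absolute value.
	This tends to $0$.

	By Weyl's criterion, the orbits $H\sigma\xi_j$ equidistribute in $\TT^d$.
	The values of $\sigma Q$ on $H\sigma\xi_j$ are conjugates of $Q(\xi_j)$.
	Hence $\liminf\house{Q(\xi_j)}\ge\max_{\TT^d}|\sigma Q|$.
	As $\sigma$ is arbitrary and $\house{Q(\xi_j)}\le\house{Q}$,
	the lemma follows.
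\end{proof}

\begin{lemma}
	\label{lem:param}
	Every sequence in $\OO$ of bounded house has a subsequence of the form
	$P(\xi_j)$, where $P$ is a Laurent polynomial over $\OO$ in $d\ge0$
	variables and $(\xi_j)$ is a strict sequence in $\mu^d$.
\end{lemma}
\begin{proof}
	By Theorem~\ref{thm:loxton}, some subsequence has the form $P(\xi_j)$
	with $P=z_1+\dots+z_d$ and $\xi_j\in\mu^d$.
	Among all subsequences and all representations $P(\xi_j)$ with $P$ a
	Laurent polynomial over $\OO$, choose one with $d$ minimal.

	If $(\xi_j)$ is not strict, then $\xi_j^v$ is constant along a further
	subsequence for some primitive $v\in\ZZ^d$.
	After a monomial change of coordinates we may assume $z^v=z_d$.
	Substituting the constant for $z_d$ lowers $d$, a contradiction.
\end{proof}

\begin{corollary}
	\label{cor:finite}
	For each $C>0$ there are finitely many Laurent polynomials $P$ over $\OO$,
	each with $\house{P}^2\le C$, whose values at torsion points include all
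	cyclotomic integers of castle at most $C$.
\end{corollary}
\begin{proof}
	Enumerate the Laurent polynomials over $\OO$ with $\house{P}^2\le C$ as
	$P_1,P_2,\dots$. If the claim fails, choose $\alpha_j$ of castle at most
	$C$ which is not a value of any of $P_1,\dots,P_j$ at a torsion point.
	By Lemmas~\ref{lem:param} and~\ref{lem:equi}, infinitely many $\alpha_j$
	are such values of a single $P_i$. This is a contradiction.
\end{proof}

\begin{corollary}
	\label{cor:limit}
	If $P$ is a Laurent polynomial over $\OO$ in one variable with at least
	two terms, then $\house{P}$ is a limit point of the numbers
	$\house{P(\zeta)}$, $\zeta\in\mu$.
\end{corollary}
\begin{proof}
	The conjugates of $PP^*$ are finite in number and nonconstant.
	So only finitely many points of $\TT$ maximize one of them, and
	$\house{P(\zeta)}<\house{P}$ for all but finitely many $\zeta\in\mu$.
	Now apply Lemma~\ref{lem:equi}.
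\end{proof}

\subsection{Estimates for trigonometric polynomials}
\begin{theorem}[Bernstein--Szeg\H{o} inequality; see {\cite[Chapter 14]{rs}}]
	\label{thm:bs}
	If $F(\theta)$ is a real trigonometric polynomial of degree at most $n$
	with $|F|\le M$, then $F'(\theta)^2+n^2F(\theta)^2\le n^2M^2$ for all
	$\theta$.
\end{theorem}

We also sample a polynomial at the extrema of its leading term.
This device, and the coefficient bound that it gives, go back to
van der Corput and Visser \cite{cv}.

\begin{lemma}
	\label{lem:sample}
	Let $f=r_0+r_nz^n+\bar r_nz^{-n}+g$, where $r_0$ is real, $r_n\ne0$, and
	\[ g=\sum_{0<k<n}(r_kz^k+\bar r_kz^{-k}) \]
	has complex coefficients. Put $t=r_n/|r_n|$ and
	\[ X_\pm=\{z: tz^n=\pm1\},\qquad A=\max_{X_+}g,\qquad B=\max_{X_-}(-g). \]
	Then $A,B\ge0$, and
	\[ \max_\TT f-\min_\TT f\ge4|r_n|+A+B,\qquad
	A+B\ge2|r_k|\quad(0<k<n). \]
\end{lemma}
\begin{proof}
	On $X_\pm$ we have $f=r_0\pm2|r_n|+g$, which gives the first inequality.
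	The functions $1,z,\dots,z^{n-1}$ are orthonormal for the uniform
	probability measure on $X_\pm$, and there
	\[ g=\sum_{0<k<n}(r_k\pm t\bar r_{n-k})z^k. \]
	Thus $A-g$ is a nonnegative function on $X_+$ with mean $A$.
	Its Fourier coefficients are therefore at most $A$ in absolute value,
	so $A\ge|r_k+t\bar r_{n-k}|$.
	In the same way $B\ge|r_k-t\bar r_{n-k}|$. Add these two bounds.
\end{proof}

\section{Proof of results on Laurent polynomials}
\label{sec:poly}

\begin{proof}[Proof of Theorem~\ref{thm:osc}(a)]
	Fix a plane spanned by two exponents of $f$. Among the exponents in this
	plane choose $u,v$ with $|\det(u,v)|$ maximal, and let $a,b$ be their
	coefficients. Put $\Lambda=\ZZ u+\ZZ v$. By maximality, every exponent of
	$f$ in $\Lambda$ has the form $iu+jv$ with $|i|,|j|\le1$.

	Average $f$ over translations by the subgroup of $\TT^d$ that annihilates
	$\Lambda$. This deletes the terms whose exponents lie outside $\Lambda$,
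	and it does not enlarge the range. The result is a function $h(x,y)$ of
	$(x,y)=(z^u,z^v)$, and this pair takes every value in $\TT^2$.
	The constant term and the terms with exponents $\pm u\pm v$ are unchanged
	by $(x,y)\mapsto(-x,-y)$. Hence
	\[ h(x,y)-h(-x,-y)=4\re(ax+by). \]
	It follows that $\max f-\min f\ge4(|a|+|b|)\ge8|ab|^{1/2}$.

	The same argument applies to every $\sigma f$, and
	$|\sigma(ab)|\ge1$ for some $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:osc}(b)]
	By part (a), the exponents of $f$ generate a cyclic group $\ZZ v$.
	Taking $z^v$ as the variable, we may assume that $d=1$ and that the
	exponents have greatest common divisor $1$.
	We use the notation of Lemma~\ref{lem:sample}, and put
	\[ S=\{k: 0<k<n,\ r_k\ne0\},\qquad r_{-k}=\bar r_k. \]
	By a \emph{rotation} we mean a substitution $z\mapsto\omega z$ with
	$\omega\in\mu$. If $S$ is empty, then $n=1$.

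	\medskip
	\emph{The coefficients.}
	Lemma~\ref{lem:sample} gives $\house{r_n}\le25/16<\varphi$, so
	$|r_n|^2\in\{1,2\}$ by Lemma~\ref{lem:small}.
	If $|r_n|^2=2$, then $2\house{r_k}\le25/4-4\sqrt2<2$ for $0<k<n$.
	So $S$ is empty, and we have (ii).

	Otherwise $r_n\in\mu$, and after a rotation $r_n=1$.
	Then $X_\pm=\{z:z^n=\pm1\}$, and
	\begin{equation}
	\label{eq:AB}
		A+B\le9/4\qquad\text{for $f$ and for each of its conjugates.}
	\end{equation}
	Hence $\house{r_k}\le9/8$, so $r_k\in\mu$ for all $k\in S$.
	If $S$ is empty we have (i). Assume from now on that it is not.

	Apply Theorem~\ref{thm:bs} to $f(e^{i\theta})$ minus the midpoint of its
	range, with $M=25/8$, and average over $\theta$. We obtain
	\[ 4+2\sum_{k\in S}\Bigl(1+\frac{k^2}{n^2}\Bigr)\le\frac{625}{64}<10. \]
	Therefore $\#S\le2$, and one of the following four cases occurs.

	\medskip
	\emph{Case 1: there is no $k\in S$ with $n-k\in S$.}
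	The elements of $\Sigma=S\cup(-S)$ are then distinct and nonzero
	modulo $n$. Let $j,l\in\Sigma$ with $j+l\not\equiv0\pmod n$.
	The functions $1,z^j,z^{j+l}$ are orthonormal on $X_\pm$.
	Compress multiplication by $g$ to their span. Its matrix is
	\[ H_\pm=\begin{pmatrix}
		0&\bar r_j&\bar e_\pm\\ r_j&0&\bar r_l\\ e_\pm&r_l&0
	\end{pmatrix}, \]
	where $e_\pm$ is the mean of $gz^{-j-l}$ on $X_\pm$.
	The eigenvalues of $H_+$ are at most $A$, and those of $H_-$ are at
	least $-B$. The characteristic polynomial of $H_\pm$ is
	\[ x^3-(2+|e_\pm|^2)x-2\re(r_jr_l\bar e_\pm). \]

	If $j+l$ is congruent to no element of $\Sigma$, then $e_\pm=0$.
	The eigenvalues are $0,\pm\sqrt2$, so $A+B\ge2\sqrt2$,
	contrary to \eqref{eq:AB}. Thus
	\[ j+l-m=qn\qquad\text{for some }m\in\Sigma,\ q\in\ZZ, \]
	and $e_\pm=(\pm1)^qr_m$.
	Write $r_jr_l\bar r_m=e^{i\gamma}$ with $|\gamma|\le\pi$.
	The eigenvalues of $H_+$ are $2\cos((\gamma+2\pi s)/3)$ for $s=0,1,2$.
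	The largest is $2\cos(\gamma/3)$, and it exceeds the smallest by at
	least $3$.

	If $q$ is even, then $H_-=H_+$ and $A+B\ge3$, which is impossible.
	So $q$ is odd, and the eigenvalues of $H_-$ are the negatives of those of
	$H_+$. Then $4\cos(\gamma/3)\le A+B\le9/4$.
	This holds for every conjugate of $f$, so Lemma~\ref{lem:small}(d) shows
	that
	\begin{equation}
	\label{eq:triangle}
		q\text{ is odd}\qquad\text{and}\qquad r_jr_l\bar r_m=-1.
	\end{equation}

	We have also shown that $\Sigma\cup\{0\}$ is a subgroup of $\ZZ/n\ZZ$.
	It is the whole group, because the exponents of $f$ are coprime.
	Hence $n=2\#S+1\in\{3,5\}$.

	Let $n=3$. The set $S=\{2\}$ is excluded by \eqref{eq:triangle} with
	$(j,l,m)=(2,2,-2)$. So $S=\{1\}$, and the triple $(1,1,-1)$ gives
	$r_1^3=-1$. A rotation by a cube root of unity makes $r_1=-1$,
	and we have (iv).

	Let $n=5$. The sets $\{1,2\}$, $\{2,4\}$ and $\{3,4\}$ are excluded by
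	the triples $(1,1,2)$, $(2,2,4)$ and $(3,3,-4)$, for which $q$ is even.
	So $S=\{1,3\}$. The triples $(1,1,-3)$ and $(3,3,1)$ give
	$r_1^2r_3=-1$ and $r_1=-r_3^2$, whence $r_3^5=-1$.
	After a rotation by a fifth root of unity, $r_1=r_3=-1$, and
	\[ f(e^{i\theta})-r_0=2\cos5\theta-2\cos3\theta-2\cos\theta. \]
	This equals $2\sqrt3$ at $\theta=5\pi/6$ and $-2\sqrt3$ at $\theta=\pi/6$.
	Since $4\sqrt3>25/4$, the value $n=5$ does not occur.

	\medskip
	\emph{Case 2: $S=\{n/2\}$.}
	Here $n=2$, so $A=2|\re r_1|$ and $B=2|\im r_1|$. Thus
	\[ (A+B)^2=4+4|\im r_1^2|. \]
	By \eqref{eq:AB} and Lemma~\ref{lem:small}(c), we have $r_1^2=\pm1$.
	A rotation by a fourth root of unity gives (iii).

	\medskip
	\emph{Case 3: $S=\{k,n-k\}$ with $k<n/2$.}
	Here $\gcd(k,n)=1$ and $n\ge3$. Put $r=r_k$ and $s=\bar r_{n-k}$.
	On $X_\pm$ we have $g=2\re((r\pm s)z^k)$, and $z^k$ runs through $n$
	equally spaced points of $\TT$. Therefore
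	\[ A+B\ge2\cos(\pi/n)\,(|r+s|+|r-s|)
	=4\cos(\pi/n)\sqrt{1+|\im r\bar s|}. \]
	For $n\ge4$ this is at least $2\sqrt2$, contrary to \eqref{eq:AB}.
	So $n=3$ and $k=1$. Now \eqref{eq:AB} and Lemma~\ref{lem:small}(c) give
	$s=\pm r$. Replacing $f$ by $-f(-z)$ if necessary, we may assume $s=r$.

	Then $A=4\cos(\gamma/3)$, where $r^3=e^{i\gamma}$ and $|\gamma|\le\pi$.
	By \eqref{eq:AB} and Lemma~\ref{lem:small}(d), we have $r^3=-1$.
	After a rotation by a cube root of unity, $r=s=-1$, and
	\[ f(e^{i\theta})-r_0=2\cos3\theta-2\cos2\theta-2\cos\theta. \]
	This equals $4$ at $\theta=2\pi/3$ and $-2\sqrt2$ at $\theta=\pi/4$.
	Since $4+2\sqrt2>25/4$, this case does not occur.

	\medskip
	\emph{Case 4: $n=2m$ and $S=\{k,m\}$ with $k\ne m$.}
	Here $\gcd(k,m)=1$ and $m\ge2$.
	Each of $X_\pm$ consists of two cosets of the group of $m$th roots of
	unity, on which $z^m=\pm1$ (for $X_+$) or $z^m=\pm i$ (for $X_-$).
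	Choose cosets $Y_\pm\subseteq X_\pm$ such that $\re(r_mz^m)$ equals
	$|\re r_m|$ on $Y_+$ and $-|\im r_m|$ on $Y_-$. Then
	\[ A+B\ge2+\max_{Y_+}2\re(r_kz^k)+\max_{Y_-}\bigl(-2\re(r_kz^k)\bigr). \]
	On $Y_\pm$, the function $z^k$ runs through $m$ equally spaced points.
	If $m\ge3$, each maximum is at least $2\cos(\pi/m)\ge1$.
	If $m=2$, then $k$ is odd, and the maxima are $2|\cos x|$ and $2|\cos y|$,
	where $x-y$ is an odd multiple of $\pi/4$.
	Their sum is at least $2|\sin(x-y)|=\sqrt2$.
	Either way \eqref{eq:AB} fails, so this case does not occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
	Put $R=PP^*$. The conjugates of $R$ take values in $[0,\house{P}^2]$,
	so $\osc R\le\house{P}^2$.
	If $\Delta$ is the Newton polytope of $P$, then that of $R$ is
	$\Delta-\Delta$, which has the same dimension.
	In particular $R$ is nonconstant.
	If $\house{P}^2<8$, then Theorem~\ref{thm:osc}(a) shows that $\Delta$ is
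	a segment. This proves (a).

	For (b) we may therefore assume $d=1$.
	By Theorem~\ref{thm:osc}(b), after a rotation we have $R=r_0+f_0(z^m)$
	with $m\ge1$. We first determine $r_0$, and then recover $P$ from $R$.

	\medskip
	\emph{The constant term.}
	The number $r_0\in\OO$ is real, and the conjugates of $R$ take values in
	$[0,25/4]$. We go through the four types, using Lemma~\ref{lem:small}.
	\begin{itemize}
		\item In (i), the conjugates of $r_0$ lie in $[2,17/4]$.
		So $\house{r_0-3}\le5/4$, and $r_0\in\{2,3,4\}$.
		\item In (ii), they lie in $[2\sqrt2,25/4-2\sqrt2]$. So $r_0=3$.
		\item In (iii), the plus sign forces $r_0=9/4$, which is not an
		algebraic integer. The minus sign forces $r_0=4$.
		\item In (iv), they lie in $[16\sqrt3/9,25/4-16\sqrt3/9]\subseteq(3,4)$,
		which is impossible.
	\end{itemize}
	Rotate once more in (iii), to change the sign of $w=z^m$.
	Then $R$ is one of the following, where the factorizations hold on $\TT$:
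	\begin{align*}
		2+w+w\inv&=|1+w|^2,\\
		3+w+w\inv&=|\varphi+\varphi\inv w|^2,& u&=-\varphi^2,\\
		3+\rho w+\bar\rho w\inv&=|1+\rho w|^2,& u&=-\bar\rho,\\
		4+w+w\inv&=|\eps+\eps\inv w|^2,& u&=-\eps^2,\\
		4+w+w\inv-w^2-w^{-2}&=|1+w|^2\,|\varphi-\varphi\inv w|^2,& u&=\varphi^2.
	\end{align*}
	In the last four rows, the zeros of $R$ off $\TT$ are simple. They are
	the solutions of $z^m=u$ and of $z^m=1/\bar u$, with $u$ as displayed.

	\medskip
	\emph{The zeros of $P$.}
	For $x\in\CC^\times$, the orders of $P$ at $x$ and at $1/\bar x$ add up
	to the order of $R$ at $x$. So $P$ has half the order of $R$ at each point
	of $\TT$, and it vanishes at exactly one point of each pair of zeros
	$\{x,1/\bar x\}$ of $R$ off $\TT$.
	In the first row, this determines $P$ up to a monomial factor.
	In the other rows, $P$ is determined up to a monomial factor by
	\[ D=\gcd(P,\,z^m-u), \]
	which is a polynomial over $k=\QQ(\mu)$.

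	Since $k$ contains all roots of unity, Kummer theory shows that the
	irreducible factors of $z^m-u$ over $k$ are the binomials $z^{m/e}-x$ with
	$x^e=u$, for a certain divisor $e$ of $m$.
	For such an $x\in k$, the number $y=x\bar x$ is totally positive and
	satisfies $y^e=|u|^2$.
	Every conjugate of $y$ over $\QQ(|u|^2)$ is a positive $e$th root of
	$|u|^2$, so $y\in\QQ(|u|^2)$. There are three possibilities.
	\begin{itemize}
		\item If $|u|^2=2$, then $y$ is rational, so $e=1$.
		\item If $|u|^2=\varphi^4$, then $y$ is a totally positive unit of
		$\QQ(\sqrt5)$. It is a power of $\varphi^2$, so $e\le2$.
		\item If $|u|^2=(2+\sqrt3)^2$, then $y$ is a positive unit of
		$\QQ(\sqrt3)$. It is a power of $2+\sqrt3$, so $e\le2$.
	\end{itemize}

	Suppose that $D=1$ or $D=z^m-u$. Then, up to a monomial factor, $P$ is
	$Q(w)$ or $Q^*(w)$, where $R=|Q(w)|^2$ is the displayed factorization.
	Each $Q$ appears in \eqref{eq:table}, because
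	\[ (1+w)(\varphi-\varphi\inv w)=\varphi+w-\varphi\inv w^2. \]
	Also $Q^*(w)=Q(w\inv)$, with $\rho$ replaced by $\bar\rho$ in the third
	row.

	Otherwise $e=2$ and $D=z^{m/2}-\lambda t$, where $t\in\{\varphi,\eps\}$,
	$\lambda\in\mu$ and $(\lambda t)^2=u$. Put $s=z^{m/2}/\lambda$.
	The zeros of $P$ off $\TT$ are then those of
	\[ -(s-t)(s+t\inv)=1+(t-t\inv)s-s^2. \]
	In the second and fourth rows this gives $1+s-s^2$ and $1+\sqrt2\,s-s^2$.
	In the fifth row $s^2=w$, and we obtain
	\[ (1+s^2)(1+s-s^2)=1+s+s^3-s^4. \]

	\medskip
	\emph{The scalar factor.}
	We have shown that $P=cz^aP_0(\omega z^v)$ for some $P_0$ in
	\eqref{eq:table}, some $\omega\in\mu$ and some $c\in k$.
	In each case $|P_0(\omega z^v)|^2=R$ on $\TT$, by the displayed
	factorizations and the identity
	\[ |1+(t-t\inv)s-s^2|^2=t^2+t^{-2}-s^2-s^{-2}. \]
	So $|c|^2=1$. Each $P_0$ has a coefficient which is a unit,
	so $c\in\OO$. Hence $c\in\mu$ by Lemma~\ref{lem:small}(a).
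\end{proof}

The five expressions for $R$, together with the ranges in
Theorem~\ref{thm:osc}, also give the values of $\house{P_0}^2$ recorded in
\eqref{eq:table}.

\section{Proof of results on cyclotomic integers}
\label{sec:integers}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
	Take the finitely many polynomials given by Corollary~\ref{cor:finite}
	for $C=25/4$. Let $E$ consist of $0$ and the coefficients of those which
	are monomials. By Theorem~\ref{thm:poly}(b), every value of any of the
	others at a torsion point is a root of unity times some $P_0(\zeta)$.
	Conversely, all the numbers described in the theorem have castle at most
	$25/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
	The five numbers are limit points by Corollary~\ref{cor:limit} and
	\eqref{eq:table}.

	Conversely, suppose that the castles of $\alpha_j\in\OO$ are distinct and
	converge to $c\le25/4$. By Lemma~\ref{lem:param} we may assume that
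	$\alpha_j=P(\xi_j)$ with $(\xi_j)$ strict.
	Then $\house{P}^2=c$ by Lemma~\ref{lem:equi}.
	The polynomial $P$ has at least two terms, since the castles are distinct.
	By Theorem~\ref{thm:poly}(b), $c$ is one of the five numbers.

	The first four of them are the castles of the cyclotomic integers
	$2$, $\sqrt5$, $1+\sqrt2$ and $\sqrt6$.
	Every castle is an algebraic integer, so $25/4\notin\mathcal C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eight}]
	Choose $C'$ with $\max(C,0)<C'<8$. By Corollary~\ref{cor:finite} and
	Theorem~\ref{thm:poly}(a), there are polynomials $Q_1,\dots,Q_N\in\OO[w]$
	such that every castle below $C'$ has the form $\house{Q_i(\zeta)}^2$.
	A sequence of distinct roots of unity is strict. So by
	Lemma~\ref{lem:equi}, every limit point of $\mathcal C$ in $[0,C]$ is one
	of the numbers $\house{Q_i}^2$.

	For $k\ge1$, put $P_k=1+w^{2k-1}+w^{2k+1}-w^{4k}$. Then
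	\[ |P_k(e^{i\theta})|^2=4+2\cos2\theta-2\cos4k\theta. \]
	This is always less than $8$, since $\cos2\theta=1$ implies
	$\cos4k\theta=1$. At $\theta=\pi/(4k)$ it equals $6+2\cos(\pi/(2k))$.
	So the numbers $\house{P_k}^2$ are less than $8$ and tend to $8$.
	Each of them is a limit point of $\mathcal C$ by
	Corollary~\ref{cor:limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
	Let $(\alpha_j)$ be a sequence of distinct real cyclotomic integers of
	bounded house, with $\limsup\house{\alpha_j}\le25/8$.
	By Lemma~\ref{lem:param}, after passing to a subsequence we have
	$\alpha_j=f(\xi_j)$ with $(\xi_j)$ strict and $f$ nonconstant.
	Since $f-f^*$ vanishes at every $\xi_j$, Lemma~\ref{lem:equi} shows that
	$f$ is real. The same lemma gives
	\[ \house{f}=\lim\house{\alpha_j}\le25/8. \]
	Thus $\osc f\le25/4$, and $f=r_0+f_0(\omega z^v)$ as in
	Theorem~\ref{thm:osc}(b).

	In (i) we have $\house{r_0}\le9/8$, so $r_0\in\{0,\pm1\}$.
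	In (ii) and (iv) we have $\house{r_0}<1$, so $r_0=0$.
	In (iii) the range of $f$ would have to be $[-25/8,25/8]$. This forces
	$r_0=\mp7/8$, which is impossible.

	So the sequence has a subsequence lying in one of the listed families,
	whose houses converge to $2$, $2\sqrt2$, $3$ or $16\sqrt3/9$.
	This proves that there are only finitely many exceptions and no other
	limit points in $[0,25/8]$.
	All four numbers are limit points by Corollary~\ref{cor:limit}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fusion}]
	The Frobenius--Perron dimension of an object in a fusion category over
	$\CC$ is a real cyclotomic integer \cite[\S8]{eno}. It equals its own
	house, being the Perron eigenvalue of a nonnegative integer matrix.
	By Theorem~\ref{thm:real}, the only possible limit points below $3$ are
	$2$ and $2\sqrt2$.

	The fusion category attached to $\mathrm{SU}(2)$ at level $n-2$ has an
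	object of dimension $2\cos(\pi/n)$. Its Deligne product with the category
	at level $2$ has an object of dimension $2\sqrt2\cos(\pi/n)$.
	So both limit points occur.
\end{proof}

\begin{thebibliography}{99}

\bibitem{exceptional}
J.~Bajpai, S.~Das, K.~S. Kedlaya, N.~H. Le, M.~Lee, A.~Leudi\`ere and J.~Mello,
\emph{The exceptional set in Cassels's theorem on small cyclotomic integers},
arXiv:2510.20435.

\bibitem{bdkm}
J.~Bajpai, S.~Das, K.~S. Kedlaya and J.~Mello,
\emph{On the classification of small cyclotomic integers},
arXiv:2609.05853.

\bibitem{cms}
F.~Calegari, S.~Morrison and N.~Snyder,
\emph{Cyclotomic integers, fusion categories, and subfactors},
Comm. Math. Phys. \textbf{303} (2011), 845--896.

\bibitem{cassels}
J.~W.~S. Cassels,
\emph{On a conjecture of R.~M. Robinson about sums of roots of unity},
J. Reine Angew. Math. \textbf{238} (1969), 112--131.

\bibitem{cv}
J.~G. van der Corput and C.~Visser,
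\emph{Inequalities concerning polynomials and trigonometric polynomials},
Indag. Math. \textbf{8} (1946), 238--247.

\bibitem{dz}
R.~Dvornicich and U.~Zannier,
\emph{Cyclotomic Diophantine problems (Hilbert irreducibility and invariant
sets for polynomial maps)},
Duke Math. J. \textbf{139} (2007), 527--554.

\bibitem{eno}
P.~Etingof, D.~Nikshych and V.~Ostrik,
\emph{On fusion categories},
Ann. of Math. (2) \textbf{162} (2005), 581--642.

\bibitem{loxton}
J.~H. Loxton,
\emph{On the maximum modulus of cyclotomic integers},
Acta Arith. \textbf{22} (1972), 69--85.

\bibitem{rs}
Q.~I. Rahman and G.~Schmeisser,
\emph{Analytic theory of polynomials},
Oxford University Press, 2002.

\bibitem{rw}
F.~Robinson and M.~Wurtz,
\emph{On the magnitudes of some small cyclotomic integers},
Acta Arith. \textbf{160} (2013), 317--332.

\bibitem{robinson}
R.~M. Robinson,
\emph{Some conjectures about cyclotomic integers},
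Math. Comp. \textbf{19} (1965), 210--217.

\end{thebibliography}

\end{document}
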